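\documentclass[12pt, reqno]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumitem}
\usepackage[colorlinks=true, urlcolor=blue, citecolor=blue, linkcolor=blue]{hyperref}

\calclayout
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\newtheorem{corollarya}[theorema]{Corollary}
\newtheorem*{theorem*}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{exam}[lemma]{Example}

\newcommand{\dMC}{\dim_{\mathrm{MC}}}
\newcommand{\dmc}{\dim_{\mathrm{mc}}}
\newcommand{\dst}{\dim_{\star}}
\newcommand{\wt}{\widetilde}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\CP}{\mathbf{CP}}

\begin{document}
\title[The least macroscopic dimension of a circle bundle]{The least macroscopic dimension of a circle bundle over a large manifold}
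\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n\geq 4$ we construct enlargeable $n$-manifolds of macroscopic dimension $n$ carrying circle bundles whose total spaces have positive scalar curvature and macroscopic dimension $3$. The previous bound, due to Kumar and Sen, was $\lceil n/2\rceil+1$. We prove that $3$ cannot be lowered. For bases that map to a non-positively curved manifold with degree $d$, isomorphically on fundamental groups, we determine the least macroscopic dimension of a circle bundle as a function of $n$ and $d$. The construction uses the trigonometric moment curve and surgery.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
\subsection{Background and motivation}

\begin{definition}[Macroscopic dimension, \cite{Gro96,Dra11b}]\label{def-md}
Let $X$ be a complete Riemannian manifold. We write $\dmc X\leq k$ if some continuous map from $X$ to a $k$-dimensional simplicial complex has fibers of uniformly bounded diameter. We write $\dMC X\leq k$ if there is such a map which is Lipschitz, all simplices being standard, and for which the preimages of the open stars of vertices have uniformly bounded diameter.
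\end{definition}

We apply these invariants to the universal cover $\wt X$ of a closed manifold $X$, and then speak of the macroscopic dimension of $X$. They do not depend on the metric on $X$, and $\dmc\wt X\leq\dMC\wt X\leq\dim X$.

\begin{remark}
The Lipschitz invariant is often defined with fibers in place of stars, as in \cite{KS24}. The version with stars is the one used in the proofs of \cite[Section 3]{Dra11b}. The version with fibers lies between our $\dmc$ and $\dMC$. So it satisfies all the upper bounds below, and all the lower bounds that we prove for $\dmc$.
\end{remark}

\begin{definition}[Enlargeability, \cite{GL80a}]
A closed oriented Riemannian $n$-manifold is \emph{enlargeable} if, for each $\varepsilon>0$, it has a finite spin cover with an $\varepsilon$-Lipschitz map of non-zero degree to the unit $n$-sphere.
\end{definition}

Both kinds of largeness are opposed to positive scalar curvature (PSC). Gromov and Lawson \cite{GL80a} showed that an enlargeable manifold has no PSC metric. Gromov \cite{Gro96} conjectured that a closed PSC manifold $X$ satisfies $\dmc\wt X\leq\dim X-2$, and a proof is given in the recent preprint \cite{OAI26}, which we do not use.

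Gromov \cite[p.~661]{Gro18} also asked whether a circle bundle over an enlargeable manifold can have a PSC total space. Kumar and Sen showed that this is impossible over bases of dimension at most $3$. In higher dimensions they used Donaldson's symplectic divisors \cite{Don96} to prove the following.

\begin{theorem*}[Kumar--Sen \cite{KS24}]
For every $n\geq4$ there are infinitely many enlargeable $n$-manifolds $Z$ with $\dMC\wt Z=n$ that carry a circle bundle $E\to Z$ such that $E$ is PSC and $\dMC\wt E\leq\lceil n/2\rceil+1$.
\end{theorem*}

Thus a twisted circle factor can halve the macroscopic dimension. To our knowledge no larger drop was known. In the other direction, Kumar and Sen \cite[Theorem B]{KS26}, building on Bolotov \cite{Bol06}, bounded from below the codimension two Urysohn width of a circle bundle whose base is $\mathrm{Pin}^-$ and has a contracting map of odd degree to a large sphere. In this article we determine how far the macroscopic dimension can drop, and show that the answer is governed by the divisibility of a degree.

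\subsection{Main results}
All manifolds and bundles are smooth. Our main result is the following.

\begin{theorema}\label{thmA}
Let $n\geq4$ and $3\leq k\leq n$. Put $m=\lfloor (n-1)/(k-1)\rfloor$, and let $d$ be a positive multiple of $m!$. For every closed connected oriented $n$-manifold $N$ there are a closed connected oriented $n$-manifold $Z$, a map $f:Z\to N$ of degree $d$ inducing an isomorphism on $\pi_1$, and a principal circle bundle $S^1\hookrightarrow E_Z\to Z$ with the following properties.
\begin{enumerate}[font=\normalfont]
\item The total space $E_Z$ admits a PSC metric.
\item $\dMC\wt{E_Z}\leq k$.
\item If $N$ is aspherical, then $\dmc\wt Z=\dMC\wt Z=n$. If $N$ is rationally essential\footnote{That is, $[N]$ has non-zero image in $H_n(\pi_1N;\mathbf Q)$.} and $\pi_1N$ is amenable, then $\dMC\wt Z=n$.
\item If $2\cdot m!$ divides $d$, then $w_2(Z)=f^*w_2(N)$. If in addition $N$ is enlargeable, then $Z$ is enlargeable, and so admits no PSC metric.
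\end{enumerate}
For fixed $N$, $k$ and $d$ there are infinitely many pairwise non-homeomorphic such $Z$.
\end{theorema}

Taking $k=3$ and $N=T^n$ replaces $\lceil n/2\rceil+1$ by $3$ in the theorem of Kumar and Sen. This is a strict improvement for every $n\geq5$. It requires new examples, since those that come from Donaldson divisors in tori have macroscopic dimension at least $n/2$ (Example \ref{eg-don}). Unlike theirs, our bases are not claimed to be symplectic.

The next theorem shows that $3$ is optimal for all $n\geq 4$, with no assumption on curvature or on the fundamental group.

\begin{theorema}\label{thmB}
Let $E\to Z$ be a circle bundle over a closed connected manifold of dimension $n\geq4$. If $\dMC\wt Z=n$, then $\dMC\wt E\geq3$. If $\dmc\wt Z=n$, then $\dmc\wt E\geq3$.
\end{theorema}

The factorial in Theorem \ref{thmA} is optimal too.

\begin{theorema}\label{thmC}
Let $N$ be a closed connected oriented manifold of dimension $n\geq4$ with non-positive sectional curvature. Let $Z$ be a closed connected oriented $n$-manifold, and let $f:Z\to N$ be a map of degree $d$ inducing an isomorphism on $\pi_1$. If a circle bundle $E\to Z$ satisfies $\dmc\wt E\leq k$, where $3\leq k\leq n$, then $d$ is divisible by $\lfloor (n-1)/(k-1)\rfloor!$.
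\end{theorema}

\begin{corollarya}\label{corD}
Fix $N$ as in Theorem \ref{thmC} and $d\geq1$. Let $\mu$ be the largest integer such that $\mu!$ divides $d$. As $f:Z\to N$ and $E\to Z$ vary as in Theorem \ref{thmC}, the least value of $\dmc\wt E$ and the least value of $\dMC\wt E$ both equal
$$\max\Big\{3,\ \Big\lceil\frac{n}{\mu+1}\Big\rceil+1\Big\}.$$
This value is attained by a PSC total space.
\end{corollarya}

In particular, the Kumar--Sen bound $\lceil n/2\rceil+1$ is exactly the optimal value for odd degree.

We briefly describe the construction. In \cite{KS24} the base is the zero set of a section of one line bundle. We use instead a section of $L\oplus L^2\oplus\dots\oplus L^m$ over $N\times\CP^m$. The convex geometry of the curve $t\mapsto(t,t^2,\dots,t^m)$, $|t|=1$, allows us to choose the section so that the circles over its zero set all miss the complex dual to the $k$-skeleton of the unit circle bundle of $L$. The facts we need about this curve go back to Carath\'eodory \cite{Car11}. For the use of such curves in Borsuk--Ulam theorems, see Adams, Bush and Frick \cite{ABF20}. That a bound independent of $n$ should exist was suggested by Goodwillie's theorem on periodic cyclic homology and free loop spaces \cite{Goo85}, although the proof does not use it. As in \cite{KS24}, the PSC metric comes from a nullbordism with handles of small index. Theorem \ref{thmB} builds on Dranishnikov's obstruction theory \cite{Dra11b,Dra13}.

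\subsection{Organisation}
Section \ref{sec-ci} constructs the base manifolds. Section \ref{sec-proof} proves Theorems \ref{thmA}, \ref{thmB}, \ref{thmC} and Corollary \ref{corD}. Section \ref{sec-eg} contains examples, including enlargeable $n$-manifolds with $\dMC=n$ and $\dmc\leq3$.

\section{Complete intersections: definition and properties}\label{sec-ci}

In this section $n\geq4$, $k\geq2$ and $m\geq1$ are integers with
\begin{equation}\label{eq-range}
n\leq(m+1)(k-1).
\end{equation}
Let $Y$ be a closed connected oriented manifold of dimension $n+2m$. Let $L\to Y$ be a hermitian line bundle with unit circle bundle $\pi:P\to Y$. For $c\geq1$ put
$$V_c=L^{c}\oplus L^{2}\oplus L^3\oplus\dots\oplus L^{m},$$
where the exponents denote tensor powers, and $V_c=L^c$ if $m=1$. The Euler class of $V_c$ is $c\cdot m!\cdot c_1(L)^m$. By a \emph{complete intersection} we mean the zero set of a section of $V_c$ transverse to the zero section. It is a closed oriented $n$-manifold.

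\subsection{The moment curve}
Define $\gamma:P\to V_1$ by $\gamma(z)=(z,z^{\otimes2},\dots,z^{\otimes m})$. On each fiber this is the curve $\gamma(t)=(t,t^2,\dots,t^m)\in\CC^m$, where $|t|=1$.

\begin{lemma}\label{lem-moment}
Consider the map $(t,a)\mapsto\sum_{i=1}^j a_i\gamma(t_i)\in\CC^m$, where $t_1,\dots,t_j$ are distinct points of the unit circle, $a_i>0$ and $\sum a_i=1$. If $j\leq m$, it has no zero. If $j\geq m+1$, it is a submersion.
\end{lemma}

\begin{proof}
Let $j\leq m$ and suppose that $\sum a_i\gamma(t_i)=0$. Then for every trigonometric polynomial $F$ of degree at most $m$, the sum $\sum a_iF(t_i)$ equals the mean of $F$. This fails for $F(t)=\prod_i|t-t_i|^2$.

Let $j\geq m+1$, and let $\ell$ be a real linear functional that annihilates the image of the differential at $(t,a)$. Then $\ell\circ\gamma$ has the same value $\ell_0$, and zero derivative, at every $t_i$. So $\ell\circ\gamma-\ell_0$ is a trigonometric polynomial of degree at most $m$ with at least $2m+2$ zeros, counted with multiplicity. It therefore vanishes identically, and $\ell=0$.
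\end{proof}

\subsection{Avoiding the dual skeleton}
Given a smooth triangulation of $P$, let $D$ be the subcomplex of the barycentric subdivision spanned by the barycenters of the simplices of dimension greater than $k$. Then $D$ has codimension $k+1$, and $P\setminus D$ deformation retracts to the skeleton $P^{(k)}$. Put $\Sigma=\pi(D)$.

\begin{prop}\label{prop-avoid}
There is a smooth triangulation of $P$ such that, for every $c\geq1$, some complete intersection defined by $V_c$ is disjoint from $\Sigma$.
\end{prop}

\begin{proof}
Let $X_j$ be the set of tuples $(z_1,\dots,z_j,a)$ in which the $z_i$ are distinct points of one fiber of $P$, $a_i>0$, $\sum a_i=1$ and $\sum a_i\gamma(z_i)=0$. By Lemma \ref{lem-moment}, $X_j$ is empty for $j\leq m$. For $j\geq m+1$ it is a manifold of dimension
$$(n+2m)+j+(j-1)-2m=n+2j-1,$$
and \eqref{eq-range} gives
\begin{equation}\label{eq-count}
\dim X_j<j(k+1).
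\end{equation}

Start with any smooth triangulation. We claim that there is a diffeomorphism $\psi$ of $P$ such that no point of any $X_j$ has $\psi(z_1),\dots,\psi(z_j)$ all in $D$. Cover the $X_j$ by countably many compact sets $C$, each so small that $z_1(C),\dots,z_j(C)$ lie in pairwise disjoint coordinate balls of $P$. As $\mathrm{Diff}(P)$ is a Baire space, it suffices to show that the required condition on $C$ is open and dense. It is open because $C$ and $D$ are compact.

For density, fix $\psi$. For small $v=(v_1,\dots,v_j)\in(\RR^{\dim P})^j$ choose diffeomorphisms $\tau_v$, depending smoothly on $v$ and with $\tau_0=\mathrm{id}$, that translate $z_i(C)$ by $v_i$ in the $i$th ball. If $\psi\tau_v$ violates the condition on $C$, then $v=(w_i-z_i(x))_i$ for some $x\in C$ and $w_i\in\psi^{-1}(D)$. Such $v$ lie in a countable union of smooth images of manifolds of dimension at most
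$$\dim X_j+j(\dim P-k-1).$$
By \eqref{eq-count} this is less than $j\dim P$, so these $v$ form a set of measure zero. This proves the claim.

Pull the triangulation back by $\psi$. Now, for each $y\in Y$, the convex hull of the compact set $\gamma(D\cap P_y)$ does not contain $0$. Hence there is $v\in (V_1)_y$ with $\operatorname{Re}\langle v,\gamma(z)\rangle>0$ for all $z\in D\cap P_y$. Since $D$ is compact, a local section through $v$ has the same property at nearby points. The property is convex in $v$. A partition of unity therefore gives a smooth section $s$ of $V_1$ with
$$\operatorname{Re}\langle s(\pi(z)),\gamma(z)\rangle>0\qquad\text{for all }z\in D.$$
In particular $s$ has no zero on the compact set $\Sigma$. Raise the first component of $s$ to the $c$th tensor power, and perturb the result slightly to make it transverse to the zero section of $V_c$.
\end{proof}

\subsection{Surgery on complete intersections}
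Let $\xi$ be a stable vector bundle over a space $B$. A \emph{$\xi$-manifold} is a compact manifold $X$ with a map $\iota:X\to B$ and a stable isomorphism $TX\cong\iota^*\xi$. A complete intersection is a $\xi$-manifold for $\xi=TY-V_c$, by means of the derivative of its defining section. We use surgery below the middle dimension in the following form \cite[Theorem 1.2]{Wal99}.

\begin{enumerate}[label=(S)]
\item If $B$ is a finite connected complex and $X$ is a non-empty $\xi$-manifold of dimension at least $2r$, then finitely many surgeries of $\xi$-manifolds, on interior spheres of dimension less than $r$, make the map to $B$ $r$-connected.
\end{enumerate}

Fix a triangulation as in Proposition \ref{prop-avoid}.

\begin{prop}\label{prop-surg}
Assume $k\geq3$, and let $\xi=TY-V_c$. Let $Z_0$ be a non-empty closed $n$-dimensional $\xi$-manifold whose image in $Y$ misses $\Sigma$. Then $Z_0$ is $\xi$-bordant to infinitely many pairwise non-homeomorphic $\xi$-manifolds $\iota:Z\to Y$ such that, with $E_Z=\iota^*P$,
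\begin{enumerate}[font=\normalfont]
\item the maps $Z\to Y$ and $E_Z\to P$ are $2$-connected;
\item $\dMC\wt{E_Z}\leq k$.
\end{enumerate}
\end{prop}

\begin{proof}
By (S), surgeries on $0$- and $1$-spheres give a $2$-connected map $\iota:Z\to Y$. Further trivial surgeries on $1$-spheres add connected summands $S^2\times S^{n-2}$. They keep $\iota$ $2$-connected and increase $b_2(Z)$, which gives infinitely many choices. The map $E_Z\to P$ is the pullback of $\iota$ along a fibration, so it is $2$-connected as well.

The set $\Sigma$ is a finite union of smooth images of simplices of dimension at most $\dim Y-k\leq\dim Y-3$. By general position, the pair $(Y,Y\setminus\Sigma)$ is $2$-connected. Up to homotopy, the trace of the surgeries is obtained from $Z_0$ by attaching cells of dimension at most $2$. We may therefore deform the map on the trace into $Y\setminus\Sigma$, relative to $Z_0$.

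Now $E_Z$ maps into $P\setminus D$. Retracting, we get a map $E_Z\to P^{(k)}$ that induces an isomorphism on $\pi_1$. We conclude as in \cite[Lemma 3.1]{KS24}. Make the map simplicial. Its lift to the universal covers is Lipschitz, and is a quasi-isometry by the \v{S}varc--Milnor lemma. So the preimages of stars are uniformly bounded.
\end{proof}

\section{Proofs of the main results}\label{sec-proof}

\subsection{Two lemmas on macroscopic dimension}
We write $\dst$ for either $\dmc$ or $\dMC$, and refer to these as the \emph{continuous} and the \emph{Lipschitz} case. The results of this subsection are essentially due to Dranishnikov \cite{Dra11b,Dra13}. We give proofs in the form that we need.

\begin{lemma}\label{lem-cover}
If $X$ is a connected complete Riemannian manifold with $\dst X\leq j$, then $X$ has a locally finite open cover of multiplicity at most $j+1$ by sets of uniformly bounded diameter. In the Lipschitz case the cover can be chosen with positive Lebesgue number.
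\end{lemma}

\begin{proof}
In the Lipschitz case, take the preimages of the open stars of the vertices. At every point some barycentric coordinate is at least $1/(j+1)$, and these coordinates are uniformly Lipschitz on $X$. So there is a positive Lebesgue number. Replacing each member by the set of its points at distance more than a small fixed $\delta>0$ from its complement keeps this property. It also makes the cover locally finite, since a new member meeting a ball of radius $\delta/2$ comes from an old member containing the center.

In the continuous case, let $g:X\to K$ have uniformly bounded fibers, where $\dim K\leq j$. Let $q:X\to X'$ be the quotient map collapsing each fiber. The fibers are compact. The saturation of a closed set is closed, because bounded sets in $X$ are relatively compact. Thus $q$ is a perfect map, and $X'$ is locally compact, separable and metrizable. Compact subsets of $X'$ embed in $K$, so $\dim X'\leq j$ by the countable sum theorem. As $q$ is closed, each point of $X'$ has a neighborhood whose preimage lies within distance $1$ of the corresponding fiber. Choose a locally finite open refinement of multiplicity at most $j+1$ of these neighborhoods, and pull it back to $X$.
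\end{proof}

Let $\Gamma$ be a finitely generated group with a word metric, and let $C_i=\ZZ[\Gamma^{i+1}]$ be the standard free resolution of $\ZZ$. Put $A_{-1}=\ZZ$, and define $A_j=A_j(\Gamma)$ by the exact sequences
\begin{equation}\label{eq-syz}
0\to A_j\to C_j\xrightarrow{\partial} A_{j-1}\to0,\qquad j\geq0.
\end{equation}
These split over $\ZZ$. Let $\kappa_j\in H^{j+1}(\Gamma;A_j)$ be the class of $\partial:C_{j+1}\to A_j$. Let $R=R(\Gamma)$ be the ring of all functions $\Gamma\to\ZZ$ in the continuous case, and of all bounded such functions in the Lipschitz case. The group acts on $R$ by left translation, and diagonally on tensor products.

The modules $C_i\otimes R$ are induced, so their homology vanishes in positive degrees. Up to sign, cap product with $\kappa_j$ is the composite of the connecting homomorphisms of the sequences \eqref{eq-syz} tensored with $R$. Hence
\begin{equation}\label{eq-inj}
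\frown\kappa_j:H_n(\Gamma;R)\to H_{n-j-1}(\Gamma;A_j\otimes R)\quad\text{is injective for }n\geq j+1.
\end{equation}
For a closed connected manifold $X$ with $\pi_1X=\Gamma$ and classifying map $u:X\to B\Gamma$, put
$$o_j(X)=u^*\kappa_j\otimes1\in H^{j+1}(X;A_j\otimes R).$$

\begin{lemma}\label{lem-obs}
\leavevmode
\begin{enumerate}[font=\normalfont]
\item If $\dst\wt X\leq j$, then $o_j(X)=0$.
\item If $X$ is oriented of dimension $n\geq3$, then $\dst\wt X<n$ if and only if $u_*[X]\otimes1=0$ in $H_n(\Gamma;R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Triangulate $X$ and order its vertices. Choose an equivariant map $\lambda$ from the vertices of $\wt X$ to $\Gamma$. It induces an equivariant chain map $u_\#:C_*(\wt X)\to C_*$ representing $u$.

Call an additive map $\theta:C_i(\wt X)\to C_l$ \emph{controlled} if, for each simplex $\sigma$, the entries of the tuples occurring in $\theta(\sigma)$ lie within a uniform distance of $\lambda(\sigma)$. In the Lipschitz case we also require the coefficients to be uniformly bounded. The module $A_j\otimes R$ consists of the functions $\Gamma\to A_j$ with values in a finitely generated subgroup (continuous case) or in a finite set (Lipschitz case). Hence the formula $\sigma\mapsto(g\mapsto g\theta(g^{-1}\sigma))$ identifies controlled maps to $A_j$ with equivariant cochains with values in $A_j\otimes R$. Under this identification, $o_j(X)$ is represented by $\partial u_\#$.

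(1) Take a cover $\mathcal U$ as in Lemma \ref{lem-cover}. Subdivide $\wt X$ so that the star of each vertex lies in a member of $\mathcal U$. In the Lipschitz case an iterated barycentric subdivision suffices. This gives a chain map from $C_*(\wt X)$ to the oriented chains of the nerve of $\mathcal U$. Order $\mathcal U$, and send each member $U$ to $\lambda(v_U)$, where $v_U$ is a vertex of $\wt X$ nearest to $U$. We obtain a controlled, augmentation-preserving chain map $\theta:C_*(\wt X)\to C_*$ that vanishes in degrees above $j$.

Define $\eta(\sigma)$ inductively as the cone on the cycle $u_\#\sigma-\theta\sigma-\eta\partial\sigma$, with apex the image under $\lambda$ of the first vertex of $\sigma$. Then $\eta$ is controlled and $u_\#-\theta=\partial\eta+\eta\partial$. In degree $j+1$ this gives $\partial u_\#=(\partial\eta)\circ\partial$. So $o_j(X)=0$.

(2) By Poincar\'e duality, \eqref{eq-inj} and the equality of $H_0(X;-)$ with $H_0(\Gamma;-)$, the class $u_*[X]\otimes1$ vanishes if and only if $o_{n-1}(X)$ does. One implication now follows from (1).

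For the other, write $\partial u_\#=b\circ\partial$ with $b:C_{n-1}(\wt X)\to A_{n-1}$ controlled. Let $\mathcal E$ be the $\Delta$-complex whose simplices are the tuples in $\Gamma$, so that $\lambda$ defines a map $\wt X\to\mathcal E$. For a non-empty finite set $F\subset\Gamma$, the subcomplex $\mathcal E_F$ of tuples in $F$ is contractible. By the Hurewicz theorem, $\pi_{n-1}(\mathcal E_F^{(n-1)})$ is its group of $(n-1)$-cycles.

Alter the map on each $(n-1)$-simplex $\tau$ by a sphere representing $-b(\tau)$. The obstruction to extending the new map over an $n$-simplex $\sigma$ within $\mathcal E^{(n-1)}$ is $\partial u_\#\sigma-b(\partial\sigma)=0$. Since $b$ is controlled, all alterations and extensions can be made in complexes $\mathcal E_F$ with $F$ a ball of fixed radius about the image of the simplex in question. In the Lipschitz case only finitely many such problems occur up to translation, so the resulting map $\wt X\to\mathcal E^{(n-1)}$ can be taken to be Lipschitz. Two barycentric subdivisions make the target simplicial, and the preimages of stars are uniformly bounded.
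\end{proof}

\subsection{Proof of Theorem \ref{thmA}}
The definition of $m$ gives \eqref{eq-range}. Let $Y=N\times\CP^m$, let $L$ be the pullback of the hyperplane bundle, and put $h=c_1(L)$. Then $P\cong N\times S^{2m+1}$.

Write $d=c\,c'\,m!$ with positive integers $c,c'$, to be specified in the proof of (4). Let $s$ be a section of $V_c$ given by Proposition \ref{prop-avoid}, and let $Z_0$ be the disjoint union of $c'$ copies of $s^{-1}(0)$. Proposition \ref{prop-surg} gives infinitely many manifolds $\iota:Z\to Y$ and bundles $E_Z\to Z$. Let $f:Z\to N$ be the composite of $\iota$ with the projection. It is an isomorphism on $\pi_1$. The class $\iota_*[Z]$ is Poincar\'e dual to $cc'm!\,h^m$, so $f$ has degree $d$.

\smallskip\noindent\emph{Proof of} (1). We first show that $E_Z$ bounds a $TN$-manifold over $N$. The bundle $\pi^*V_c$ is canonically trivial. So $\pi^*s$ is a map $F:N\times S^{2m+1}\to\CC^m$ having $0$ as a regular value. Extend it to $N\times B^{2m+2}$, keeping $0$ regular. Let $W_0$ consist of $c'$ copies of the zero set of the extension. Its boundary is the circle bundle $E_0$ over $Z_0$, and $dF$ identifies $TW_0$ stably with the pullback of $TN$.

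Let $W_1$ be the pullback of $P$ to the $\xi$-bordism from $Z_0$ to $Z$. Its stable tangent bundle is the pullback of $TP-\pi^*V_c$, and hence of $TN$, via the isomorphism $TP\oplus\RR\cong T(N\times B^{2m+2})|_P$. Along $E_0$ the two identifications agree, since both are given by $dF$. Thus $W=W_0\cup_{E_0}W_1$ is a $TN$-manifold over $N$ with $\partial W=E_Z$.

Since $\dim W=n+2\geq6$, we may assume by (S) that $W\to N$ is $3$-connected. The composite $E_Z\to P\to N$ is $2$-connected, so the pair $(W,E_Z)$ is $2$-connected. A compact manifold $W$ for which $(W,\partial W)$ is $r$-connected, with $r\leq\dim W-4$, has a handle decomposition relative to $\partial W$ without handles of index at most $r$ \cite[Theorem 3]{Wal71}. We apply this with $r=2$ and turn the decomposition upside down. Then $W$ is built from the empty set by handles of index at most $n-1$. Hence $E_Z$ is obtained from a union of spheres by surgeries of codimension at least $3$. Such surgeries preserve the existence of a PSC metric \cite{GL80b,SY79}.

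\smallskip\noindent\emph{Proof of} (2). This is Proposition \ref{prop-surg}(2).

\smallskip\noindent\emph{Proof of} (3). Let $\Gamma=\pi_1N$. If $N$ is aspherical, Poincar\'e duality gives $H_n(\Gamma;R)\cong H^0(\Gamma;R)=\ZZ$, and $u_*[Z]\otimes1$ corresponds to $d\neq0$. Lemma \ref{lem-obs}(2) gives $\dmc\wt Z=\dMC\wt Z=n$.

The second assertion is Dranishnikov's theorem on amenable groups \cite{Dra11a}. Indeed, in the Lipschitz case an invariant mean $R\to\RR$ sends $u_*[Z]\otimes1$ to $d$ times the real fundamental class of $N$ in $H_n(\Gamma;\RR)$, which is non-zero.

\smallskip\noindent\emph{Proof of} (4). Since $TZ$ is stably isomorphic to $\iota^*(TY-V_c)$, we have
$$w_2(Z)=f^*w_2(N)+\Big(m+1+c+\sum_{i=2}^m i\Big)\,\iota^*h \pmod 2.$$
If $d/m!$ is even, the coefficient of $\iota^*h$ is even for one of the two choices $(c,c')=(d/m!,1)$ and $(c,c')=(1,d/m!)$. We make that choice. If $d/m!$ is odd, we make either.

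Now let $w_2(Z)=f^*w_2(N)$, and take $f$ smooth. Each finite spin cover of $N$ pulls back to a finite spin cover of $Z$. The lift of $f$ has degree $d$ and the same Lipschitz constant as $f$. So $Z$ is enlargeable if $N$ is, and then $Z$ has no PSC metric by \cite{GL80a}. \qed

\subsection{Proof of Theorem \ref{thmB}}
We begin with a vanishing lemma.

\begin{lemma}\label{lem-van}
Let $Q$ be an $R$-module with a compatible action of $\Gamma$, and let $H\leq\Gamma$ be a subgroup.
\begin{enumerate}[font=\normalfont]
\item If $H$ is finite, then $H^i(H;A_2\otimes Q)$ and $H_i(H;A_2\otimes Q)$ vanish for all $i>0$.
\item If $H$ is finitely generated and one-ended, then $H^1(H;A_2\otimes Q)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\chi\in R$ be the characteristic function of a set of representatives for the $H$-orbits in $\Gamma$. Then $\sum_{g\in H}g\chi=1$. So the identity of $A_2\otimes Q$ is the $H$-norm of the additive map given by multiplication by $\chi$. Hence $A_2\otimes Q$ is a direct summand of an induced $H$-module.

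(2) Each $C_i\otimes Q$ is an induced $H$-module, that is, a module of finitely supported functions from $H$ to an abelian group. It has no non-zero invariants, since $H$ is infinite. A $1$-cocycle with values in it is the coboundary of a function on $H$ that changes value along only finitely many edges of the Cayley graph. As $H$ has one end, this function is constant outside a finite set. So $H^1(H;C_i\otimes Q)=0$. Since $A_1\otimes Q\subset C_1\otimes Q$, both outer terms vanish in the exact sequence
$$H^0(H;A_1\otimes Q)\to H^1(H;A_2\otimes Q)\to H^1(H;C_2\otimes Q).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
We assume that $\dst\wt E\leq2$ and prove that $\dst\wt Z<n$. After passing to a finite cover, $Z$ is oriented and the bundle is principal. Let $G=\pi_1E$, let $\zeta\in G$ be the central element given by the fiber, and let $\Gamma=G/\langle\zeta\rangle=\pi_1Z$. Put
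$$A=A_2(\Gamma),\qquad R'=R(G),\qquad Q=R'/(\zeta-1)R'.$$
Then $R=R(\Gamma)$ is the subring of $\zeta$-invariants in $R'$, and $Q$ is an $R$-module with a compatible $\Gamma$-action.

By Lemma \ref{lem-obs}(1), $o_2(E)=0$. The coefficient map $A_2(G)\to A$ carries the class $\kappa_2$ of $G$ to the pullback of the class $\kappa_2$ of $\Gamma$. Therefore $o_2(Z)$ maps to zero in $H^3(E;A\otimes R')$.

Since $A$ is free abelian and $\zeta$ acts trivially on it, the fiber has cohomology $H^0(S^1;A\otimes R')=A\otimes R$ and $H^1(S^1;A\otimes R')=A\otimes Q$. The Serre spectral sequence gives an exact sequence
$$H^1(Z;A\otimes Q)\xrightarrow{d_2}H^3(Z;A\otimes R)\to H^3(E;A\otimes R'),$$
which is natural under restriction to open subsets of $Z$. Hence $o_2(Z)=d_2y$ for some $y\in H^1(Z;A\otimes Q)=H^1(\Gamma;A\otimes Q)$.

By Dunwoody's accessibility theorem \cite{Dun85}, the finitely presented group $\Gamma$ acts without inversions on a tree, with finite edge stabilizers and with finitely generated vertex stabilizers having at most one end. Choose an equivariant map from $\wt Z$ to this tree that is transverse to the midpoints of the edges. The preimage of the midpoints descends to a closed, possibly empty, hypersurface $S\subset Z$. The fundamental group of each component of $S$ maps into an edge stabilizer. That of each component of $Z\setminus S$ maps into a vertex stabilizer.

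By Lemma \ref{lem-van}, $y$ restricts to zero on $Z\setminus S$. By naturality, so does $o_2(Z)=d_2y$. Its Poincar\'e dual $[Z]\frown o_2(Z)$ therefore comes from $H_{n-3}(S;A\otimes R)$. On each component of $S$, the map to $H_{n-3}(\Gamma;A\otimes R)$ factors through the homology of a finite subgroup. This homology vanishes by Lemma \ref{lem-van}(1), because $n-3>0$. Thus
$$(u_*[Z]\otimes1)\frown\kappa_2=\pm u_*\big([Z]\frown o_2(Z)\big)=0.$$
By \eqref{eq-inj} we get $u_*[Z]\otimes1=0$, and Lemma \ref{lem-obs}(2) gives $\dst\wt Z<n$.
\end{proof}

\subsection{Proof of Theorem \ref{thmC}}
The proof rests on a statement of Borsuk--Ulam type. In this subsection $S^1=\RR/\ZZ$, spaces of measures carry the weak topology, and cohomology is sheaf cohomology.

Let $\mathcal S$ be the compact space of probability measures on $S^1$ supported on at most $m$ points. Carath\'eodory's theorem \cite{Car11} (see also \cite[Section 4.1]{GS58}) states that every non-zero vector in $\CC^m$ is the vector of moments $\big(\int e^{2\pi\sqrt{-1}\,lt}\,d\nu(t)\big)_{l=1}^m$ of exactly one non-zero positive measure $\nu$ supported on at most $m$ points. With Lemma \ref{lem-moment}, it follows that the normalized moments define a homeomorphism $\mathcal S\cong S^{2m-1}\subset\CC^m$. Rotation of the circle corresponds to the linear action with weights $1,\dots,m$.

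\begin{prop}\label{prop-BU}
Let $k\geq3$, $m\geq2$ and $n>m(k-1)$. Let $p:E\to M$ be a principal circle bundle over a closed connected oriented $n$-manifold, and let $\varphi:M\to S^n\subset\RR^{n+1}$ be continuous. Suppose that there are a compact polyhedron $K\subset\RR^{n+1}$ of dimension at most $k$ and a continuous map $g:E\to K$ with
$$\langle g(z),\varphi(p(z))\rangle>0\qquad\text{for all }z\in E.$$
Then $m!$ divides $\deg\varphi$.
\end{prop}

\begin{proof}
By simplicial approximation we may assume that $g$ is Lipschitz and that $\langle g,\varphi\circ p\rangle\geq\varepsilon>0$. Choose $\Lambda>m\cdot\operatorname{diam}K$ such that all the loops $t\mapsto g(z\cdot t)$ are $\Lambda$-Lipschitz.

Let $\mathcal M$ be the space of probability measures $\sum_{i=1}^ja_i\delta_{(t_i,y_i)}$ on $S^1\times K$ such that $j\leq m$ and
\begin{equation}\label{eq-M}
|y_i-y_{i'}|\leq\Lambda\operatorname{dist}(t_i,t_{i'})\ \text{ for all }i,i',\qquad\Big|\sum a_iy_i\Big|\geq\varepsilon.
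\end{equation}
It is compact and metrizable, and $S^1$ acts on it by rotating the first coordinate. Projection to $S^1$ defines an equivariant map $r:\mathcal M\to\mathcal S$. The normalized barycenter $\sum a_iy_i/|\sum a_iy_i|$ defines an invariant map $\beta:\mathcal M\to S^n$.

We use coefficients $\ZZ/m!$. Fix a large integer $q$, and write $X_h=S^{2q+1}\times_{S^1}X$ for an $S^1$-space $X$. The Euler class of the sphere bundle $\mathcal S_h\to\CP^q$ is divisible by $m!$. By the Gysin sequence there is a class $w\in H^{2m-1}(\mathcal S_h)$ that restricts to the orientation class of each fiber. Let $x\in H^n(S^n)$ be the orientation class, and put
$$\omega=\beta^*x\smile r^*w\in H^{n+2m-1}(\mathcal M_h).$$

\smallskip\noindent\emph{Step 1: $\omega$ detects the degree.}
Define $\Phi:E\times\mathcal S\to\mathcal M$ by
$$\Phi\Big(z,\sum a_i\delta_{t_i}\Big)=\sum a_i\delta_{(t_i,\,g(z\cdot t_i))}.$$
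The conditions \eqref{eq-M} hold by the choice of $\Lambda$ and $\varepsilon$. For $\tau\in S^1$ we have $\Phi(z\cdot(-\tau),\tau\nu)=\tau\Phi(z,\nu)$. Together with an equivariant map $E\to S^{2q+1}$, this gives a map $E\times_{S^1}\mathcal S\to\mathcal M_h$. Its source is an oriented $S^{2m-1}$-bundle over $M$. The class $r^*w$ pulls back to a class that restricts to the orientation class of each fiber. The class $\beta^*x$ pulls back to the pullback of $\varphi^*x$, because $\beta\Phi(z,\nu)$ has positive inner product with $\varphi(p(z))$. Integrating along the fibers, we find that $\omega$ evaluates on $[E\times_{S^1}\mathcal S]$ to $\pm\deg\varphi$ modulo $m!$. It remains to prove that $\omega=0$.

\smallskip\noindent\emph{Step 2: reduction to free orbits.}
Let $l=\lfloor m/2\rfloor\geq1$. Let $\mathcal M_0\subset\mathcal M$ be the closed invariant set of measures whose projection to $K$ has at most $l$ atoms. The space of probability measures on $K$ with at most $l$ atoms has dimension at most $l(k+1)-1$. Since $k\geq3$,
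$$l(k+1)-1\leq m(k-1)-1<n.$$
The restriction of $\beta$ to $(\mathcal M_0)_h$ factors through a closed subset of this space. So $\beta^*x$, and hence $\omega$, vanishes on $(\mathcal M_0)_h$. Thus $\omega$ comes from $H_c^{n+2m-1}\big((\mathcal M\setminus\mathcal M_0)_h\big)$.

If a non-trivial rotation fixes a measure in $\mathcal M$, then each value $y_i$ occurs at least twice, and the measure lies in $\mathcal M_0$. So the action on $\mathcal M\setminus\mathcal M_0$ is free. Let $O$ be its orbit space. The map $(\mathcal M\setminus\mathcal M_0)_h\to O$ is proper with fibers $S^{2q+1}$. By the Vietoris--Begle theorem it induces isomorphisms on $H^i_c$ for $i\leq 2q$. It suffices to show that $H_c^{n+2m-1}(O)=0$.

\smallskip\noindent\emph{Step 3: a dimension count.}
Filter $O$ by the closed sets of measures with at most $j$ atoms. Let $O_j$ be the stratum with exactly $j$ atoms, where $2\leq j\leq m$. By the long exact sequences in compactly supported cohomology, it suffices to show that $H_c^{n+2m-1}(O_j)=0$ for each $j$.

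Distinct atoms have distinct coordinates $t_i$. List them in cyclic order, and let $s_i>0$ be the length of the arc from $t_i$ to $t_{i+1}$, with indices taken modulo $j$. By the triangle inequality, the first condition in \eqref{eq-M} is equivalent to
$$s_i\geq e_i:=|y_{i+1}-y_i|/\Lambda\qquad\text{for all }i.$$
Let $\Omega_j$ be the locally compact space of pairs $(y,a)$ such that $y\in K^j$ has more than $l$ distinct entries, $a$ lies in the open $(j-1)$-simplex, and $|\sum a_iy_i|\geq\varepsilon$. The group $\ZZ/j$ acts on $\Omega_j$ by cyclic shifts. The action is free, by the argument of Step 2. Forgetting $s$ defines a map $O_j\to\Omega_j/(\ZZ/j)$ with fibers
$$\Big\{s\in\RR^j:\ \sum s_i=1,\ \ s_i\geq e_i,\ \ s_i>0\Big\}.$$
Since $\sum e_i<1$, such a fiber is a closed $(j-1)$-simplex from which the facets with $e_i=0$ have been removed. Not all the $e_i$ vanish, because $y$ is not constant. So the removed set is either empty or a cone. In both cases the fiber has $H_c^i=0$ for all $i>0$.

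By the Leray spectral sequence with compact supports \cite[Chapter IV]{Bre97}, $H_c^i(O_j)$ is the $i$th compactly supported cohomology group of a sheaf on $\Omega_j/(\ZZ/j)$. This space has dimension at most
$$jk+j-1\leq m(k-1)+2m-1<n+2m-1.$$
Hence $H_c^{n+2m-1}(O_j)=0$, and so $\omega=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Let $m=\lfloor(n-1)/(k-1)\rfloor$, so that $n>m(k-1)$. We may assume that $m\geq2$ and that $f$ is smooth.

The Lipschitz map $\wt E\to\wt Z$ is a bundle with fiber $S^1$ or $\RR$. In the first case it can be made principal, as $\wt Z$ is simply connected, and we put $E'=\wt E$. In the second case it has a continuous section. We then put $E'=\wt Z\times S^1$, and map $E'$ to $\wt E$ by the projection followed by the section. In both cases we have a principal circle bundle $p:E'\to\wt Z$ and a map $E'\to\wt E$ over $\wt Z$. Pull back the cover of Lemma \ref{lem-cover}. We obtain a locally finite open cover $\mathcal U$ of $E'$, of multiplicity at most $k+1$, such that the sets $p(U)$ have uniformly bounded diameter.

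The lift $\wt Z\to\wt N$ of $f$ is proper, Lipschitz and of degree $d$. The inverse of the exponential map at a point of $\wt N$ is a $1$-Lipschitz diffeomorphism onto $\RR^n$. Compose these maps with a scaling and a smooth degree one collapse $\RR^n\to S^n$. This gives maps $\varphi:\wt Z\to S^n$ of degree $d$, equal to a constant $v_0$ outside a compact set, with arbitrarily small Lipschitz constant. Choose $\varphi$ so that every set $\varphi(p(U))$ has diameter less than $\pi/2$.

Pick points $v_U\in\varphi(p(U))$ and a partition of unity $\{\rho_U\}$ subordinate to $\mathcal U$, and put
$$g=\sum_U\rho_Uv_U:E'\to\RR^{n+1}.$$
Then $\langle g,\varphi\circ p\rangle>0$. Only finitely many $v_U$ differ from $v_0$. Hence $g=v_0$ outside a compact set, and the image of $g$ lies in a finite union of convex hulls of at most $k+1$ points. This union is a compact polyhedron of dimension at most $k$.

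Choose a compact connected domain $Z_1\subset\wt Z$ with smooth boundary, so large that $\varphi$ and $g$ equal $v_0$ over the complement of its interior. Let $M$ be the double of $Z_1$, with the doubled bundle. Extend $\varphi$ and $g$ by $v_0$ over the second half. The extension of $\varphi$ has degree $d$, so Proposition \ref{prop-BU} shows that $m!$ divides $d$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corD}]
For $3\leq k\leq n$, the number $\lfloor(n-1)/(k-1)\rfloor!$ divides $d$ if and only if $(\mu+1)(k-1)\geq n$, that is, $k\geq\lceil n/(\mu+1)\rceil+1$. The proof of Theorem \ref{thmA}(3) shows that $\dmc\wt Z=n$ for every $Z$ under consideration. So Theorems \ref{thmB} and \ref{thmC} give the lower bound for $\dmc\wt E$, and hence for $\dMC\wt E$. The stated value lies between $3$ and $n$, and Theorem \ref{thmA} attains it with a PSC total space.
\end{proof}

\section{Further examples and remarks}\label{sec-eg}

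\begin{exam}[Tori and hyperbolic manifolds]
Let $N=T^n$, $k=3$ and $d=2\cdot\lfloor(n-1)/2\rfloor!$. Theorems \ref{thmA} and \ref{thmB} give infinitely many enlargeable spin manifolds $Z$ with $\pi_1Z=\ZZ^n$, and PSC circle bundles $E_Z$, such that
$$\dmc\wt Z=\dMC\wt Z=n,\qquad\dmc\wt{E_Z}=\dMC\wt{E_Z}=3.$$
The same equalities hold when $N$ is hyperbolic, and then $Z$ has positive simplicial volume. For $n=9$, the minimum in Corollary \ref{corD} is $6$ if $d$ is odd, $3$ if $24$ divides $d$, and $4$ otherwise.
\end{exam}

Next we check that the bound of Theorem \ref{thmA} fails for the basic examples of \cite{KS24}.

\begin{exam}[Donaldson divisors]\label{eg-don}
Let $n=2q\geq4$, and let $Z\subset T^{n+2}$ be a Donaldson divisor. Let $P\to T^{n+2}$ be the circle bundle whose Euler class is dual to $Z$, so that $E=P|_Z$ is the bundle studied in \cite{KS24}. The inclusion of $Z$ is $q$-connected \cite[Proposition 39]{Don96}, and hence so is $E\to P$. The manifold $P$ is aspherical, with nilpotent fundamental group $G$. The Gysin sequence gives $H^q(P;\RR)\neq0$, because $\binom{n+2}{q}>\binom{n+2}{q-2}$. So some class in $H^q(G;\RR)$ has non-zero pullback to $E$.

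This class is the image of $\kappa_{q-1}$ under a homomorphism $A_{q-1}\to\RR$. Combining this homomorphism with an invariant mean, we see that $o_{q-1}(E)\neq0$ in the Lipschitz case. By Lemma \ref{lem-obs}(1), $\dMC\wt E\geq n/2$.
\end{exam}

The two macroscopic dimensions can differ for universal covers of closed manifolds \cite{Dra13}; see also \cite{DDJ25}. Our construction keeps one of them bounded while the other is maximal.

\begin{exam}[A gap between $\dmc$ and $\dMC$]
Let $n\geq4$, $k=3$ and $m=\lfloor(n-1)/2\rfloor$. Let $Y=T^n\times T^{2m}$, and let $L$ be the square of a line bundle pulled back from $T^{2m}$, with $c_1(L)^m\neq0$. Apply Propositions \ref{prop-avoid} and \ref{prop-surg} with $c=1$. The resulting manifold $Z$ is spin, has fundamental group $\ZZ^{n+2m}$, and maps to $T^n$ with non-zero degree. So it is enlargeable, and $\dMC\wt Z=n$ by the argument for Theorem \ref{thmA}(3).

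Here $\pi_1E_Z=\pi_1P$, so the fiber has infinite order and $\wt{E_Z}\to\wt Z$ has a continuous section. Compose the section with a map from $\wt{E_Z}$ to a $3$-complex with uniformly bounded fibers. The composite again has uniformly bounded fibers, because the projection to $\wt Z$ is Lipschitz. Hence
$$\dmc\wt Z\leq3,\qquad\dMC\wt Z=n.$$
\end{exam}

The last example shows that Theorem \ref{thmB} is specific to the universal cover.

\begin{exam}[Intermediate covers]
Take $k=2$, $m=n-1$ and $Y=T^n\times\CP^{m}$, with $L$ the hyperplane bundle. The pair $(Y,Y\setminus\Sigma)$ is now $1$-connected. As in Proposition \ref{prop-surg}, surgeries on $0$-spheres turn the complete intersection of Proposition \ref{prop-avoid} into a connected manifold $Z\to Y\setminus\Sigma$ whose fundamental group surjects onto $\pi_1Y=\ZZ^n$. The map $E_Z\to P$ deforms into $P^{(2)}$, and its lift to the $\ZZ^n$-covers is a quasi-isometry. So the $\ZZ^n$-cover of $E_Z$ has $\dMC\leq2$, although the $\ZZ^n$-cover of $Z$ has a proper Lipschitz map of degree $(n-1)!$ to $\RR^n$.
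\end{exam}

\end{document}
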